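# PROPERTY (τ), PRODUCTS OF ALTERNATING GROUPS AND FACTORIAL SUBGROUP GROWTH

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In this paper, we ask how many finite index subgroups a finitely generated group $G$ can have if all of its finite coset graphs are good expanders. Let $a_n(G)$ be the number of subgroups of index $n$. If $G$ has $d$ generators, then $a_n(G)\le n\,(n!)^{d-1}$. We say that $G$ has *factorial subgroup growth* if there is some $c>0$ such that $a_n(G)\ge (n!)^c$ for infinitely many $n$. The standard examples are the *large* groups, those in which some finite index subgroup maps onto a non-abelian free group.

At the other extreme are the groups with Property $(\tau)$, a notion due to Lubotzky and Zimmer [13]. Their finite coset graphs form a family of expanders, and so none of their finite index subgroups maps onto $\mathbb Z$. It is natural to ask whether such a group can have factorial, or even super-exponential, subgroup growth. This question, for Property $(\tau)$ and for Kazhdan's stronger Property (T), is to our knowledge due to Lubotzky; see [12] and [14] for background. We will answer it for Property $(\tau)$, by deciding exactly which products of alternating groups arise as profinite completions.

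**Theorem 1.1.** *Let $f(5),f(6),\dots$ be non-negative integers, and let $P=\prod_{n\ge5}\mathrm{Alt}(n)^{f(n)}$. Then the following are equivalent:*

(i) *there is a positive integer $k$ such that $f(n)\le (n!)^k$ for all $n$;*

(ii) *$P$ is topologically finitely generated;*

(iii) *$P$ is the profinite completion of a finitely generated, residually finite group with Property $(\tau)$.*

It follows that Property $(\tau)$ is compatible with the fastest type of subgroup growth that a finitely generated group can have.

**Theorem 1.2.** *For every positive integer $k$, there is a finitely generated, residually finite group $G$ with Property $(\tau)$ such that $a_n(G)\ge (n!)^k$ for all $n\ge5$.*

There is also a consequence for finite groups.

**Theorem 1.3.** *For every positive integer $k$, there are $L$ and $\epsilon>0$ with the following property. Whenever $n\ge5$ and $1\le N\le (n!)^k$, the group $\mathrm{Alt}(n)^N$ has $L$ generators for which its Cayley graph has Cheeger constant at least $\epsilon$.*

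The range of $N$ is best possible, since a power of $\mathrm{Alt}(n)$ with $L$ generators has at most $(n!)^L$ factors.

Theorem 1.1 should be compared with two lines of earlier work. Pyber [17] used products of alternating groups to realise many types of subgroup growth. Kassabov and Nikolov [10] then proved Theorem 1.1 with the words 'with Property $(\tau)$' deleted. In the other direction, Kassabov [9] proved the case $N=1$ of Theorem 1.3, and we will use his result. Groups with Property (T) and infinitely many alternating quotients are known; see for example Caprace and Kassabov [4]. The closest result to ours that we know of is due to Bartholdi and Kassabov [3]. They construct groups with Property (T) that map onto large powers of alternating groups, but the number of factors there is sub-exponential in the degree. We know of no earlier group with Property $(\tau)$ and super-exponential subgroup growth.

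Shalom [18] proved that every discrete group with Property (T) is a quotient of a finitely presented group with Property (T). Our groups show that this fails for Property $(\tau)$, even in the presence of residual finiteness.

**Theorem 1.4.** *Suppose that $P$ is infinite and satisfies the conditions of Theorem 1.1. Then the group $G$ in (iii) may be chosen so that every finitely presented group that maps onto $G$ is large. In particular, $G$ is not a quotient of a finitely presented group with Property $(\tau)$.*

These groups therefore do not have Property (T). We do not settle whether a group with Property (T), or a finitely presented group with Property $(\tau)$, can have super-exponential subgroup growth.

The difficulty in Theorem 1.1 is that boundedly many generators must distinguish a factorial number of factors, and must do so in every unitary representation at once. Our approach is to choose the generators so that their co-ordinates lie in a coset of a Reed–Solomon code. Such a coset can contain a factorial number of permutations. The minimum distance of the code gives us control of a large abelian subgroup of $P$. Three such subgroups generate a product of copies of $\mathrm{SL}(3,\mathbb F_5)$, and in this product the factors of $P$ have become independent of one another.

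The paper is organised as follows. Section 2 sets up a convenient way of verifying Property $(\tau)$, and derives Theorems 1.2 and 1.3 from Theorem 1.1. Section 3 contains three lemmas on finite groups. The main construction is in Section 4. We prove Theorem 1.1 in Section 5 and Theorem 1.4 in Section 6.

## 2. Property (τ)

Let $G$ be a group with a finite generating set $\Sigma$, and let $H$ be a finite index subgroup. The *coset graph* has vertex set $G/H$, and an edge from $gH$ to $\sigma gH$ for each $\sigma\in\Sigma$. Its *Cheeger constant* is the minimum of $|\partial Z|/|Z|$ over the non-empty sets $Z$ that contain at most half of the vertices. Here, $\partial Z$ is the set of edges with exactly one endpoint in $Z$. The group $G$ has *Property $(\tau)$* if these constants have a positive lower bound, as $H$ ranges over all proper finite index subgroups. This does not depend on $\Sigma$.

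*Proof of Theorems 1.2 and 1.3.* Apply Theorem 1.1 with $f(n)=(n!)^k$, and let $G$ be the resulting group. Each factor $\mathrm{Alt}(n)$ gives a transitive action of $G$ on $n$ points. These actions have distinct kernels, and hence distinct point stabilisers. This proves Theorem 1.2. Each group in Theorem 1.3 is a quotient of $G$, and its Cayley graph is a coset graph of $G$. $\square$

For the rest of the paper, we write
$$P=\prod_{i\in I}\mathrm{Alt}(n_i),$$
where each $n\ge5$ occurs $f(n)$ times among the $n_i$. For a finite subset $J$ of $I$, let $P_J$ be the product of the factors indexed by $J$. A *representation of $P$* will always mean a finite-dimensional unitary representation that factors through some $P_J$. For a vector $\xi$ in such a representation and a subset $U$ of $P$, let
$$\delta_U(\xi)=\sup_{u\in U}\|u\xi-\xi\|.$$
We say that a subset $T$ *dominates* $U$ if there is a constant $C$ such that $\delta_U(\xi)\le C\,\delta_T(\xi)$ for every vector $\xi$ in every representation of $P$. We say that $U$ is *controlled* if some finite subset of $P$ dominates it.

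For a subgroup $X$, let $Q_X$ denote orthogonal projection onto the complement of the $X$-fixed vectors.

**Lemma 2.1.**

(i) *Finite sets are controlled. So are subsets, closures, inverses, finite unions and finite products of controlled sets, and sets that are dominated by a controlled set.*

(ii) *For any subgroup $X$ of $P$, we have $\|Q_X\xi\|\le\delta_X(\xi)\le2\|Q_X\xi\|$.*

*Proof.* For (i), note that $\delta_{U^{-1}}=\delta_U$ and $\delta_{UU'}\le\delta_U+\delta_{U'}$, and that a set and its closure have the same image in $P_J$. For (ii), note that $Q_X\xi$ is the average of $\xi-x\xi$ over the finite image of $X$, and that $\xi-Q_X\xi$ is fixed by $X$. $\square$

**Lemma 2.2.** *Suppose that a finite set $T$ dominates $P$. Then $T$ generates a dense subgroup of $P$.*

*Suppose also that $G$ is a finitely generated subgroup of $P$ containing $T$, and that every finite index subgroup of $G$ contains the kernel of $G\to P_J$ for some finite $J$. Then $G$ is residually finite, has profinite completion $P$ and has Property $(\tau)$.*

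*Proof.* Consider the permutation representation of $P_J$ on the cosets of the image of $\langle T\rangle$. The trivial coset is fixed by $T$, and hence by $P$. So $\langle T\rangle$ maps onto each $P_J$, and is therefore dense. The statements about residual finiteness and the profinite completion follow.

Let $H$ be a finite index subgroup of $G$. The action on $G/H$ factors through some $P_J$. Let $Z$ contain at most half of the cosets, and let $\xi$ be its characteristic function. The average of $|gZ\cap Z|$ over $g\in P_J$ is $|Z|^2/[G:H]\le|Z|/2$. So $\delta_P(\xi)^2\ge|Z|$. Hence, some $t\in T$ satisfies $\|t\xi-\xi\|^2\ge|Z|/C^2$, where $C$ is independent of $H$ and $Z$. For any generating set that contains $T$, this gives $|\partial Z|\ge|Z|/C^2$. $\square$

Our main task is therefore to show that $P$ itself is controlled. We will use the following two theorems of Kassabov.

**Theorem 2.3** ([8]). *Let $R$ be a finitely generated associative ring with identity, and let $\mathrm{EL}_2(R)$ be the group generated by the elementary $2\times2$ matrices over $R$. Then the pair $(\mathrm{EL}_2(R)\ltimes R^2,R^2)$ has relative Property (T). That is, there are a finite subset $T$ of $\mathrm{EL}_2(R)\ltimes R^2$ and a constant $\kappa>0$ such that, in any unitary representation with no non-zero $R^2$-fixed vector, every unit vector is moved a distance at least $\kappa$ by some element of $T$.*

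Since $R^2$ is normal, the projection $Q_{R^2}$ commutes with the whole group. Applying the theorem to $Q_{R^2}\xi$, we obtain $\delta_{R^2}(\xi)\le(2/\kappa)\,\delta_T(\xi)$. Thus, under any homomorphism $\mathrm{EL}_2(R)\ltimes R^2\to P$, the image of $R^2$ is controlled.

**Theorem 2.4** ([9]). *There are constants $L$ and $\kappa>0$ such that each $\mathrm{Alt}(n)$, $n\ge5$, has elements $\sigma_{n,1},\dots,\sigma_{n,L}$ with the following property. In any unitary representation of $\mathrm{Alt}(n)$ with no non-zero fixed vector, every unit vector is moved a distance at least $\kappa$ by some $\sigma_{n,l}$.*

## 3. Codes, elementary matrices and involutions

The first lemma says that some coset of a Reed–Solomon code contains many permutations.

**Lemma 3.1.** *Let $q\ge625$ be a power of $5$. Then there is a set $\mathcal Y$ of at least $q^{q/4}$ even permutations of $\mathbb F_q$ such that the difference of any two of them is given by a polynomial of degree less than $q/2$.*

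*Proof.* The polynomials of degree less than $q/2$ form a subgroup of index $q^{(q-1)/2}$ in the additive group of all functions $\mathbb F_q\to\mathbb F_q$. So some coset contains at least
$$\frac{q!}{2q^{q/2}}\ge\frac12\left(\frac{\sqrt q}{e}\right)^q\ge q^{q/4}$$
even permutations. The last inequality holds because $q^{1/4}\ge5$. $\square$

From now on, $\mathbb F$ denotes $\mathbb F_5$. Let $\Omega$ be a set and let $\phi\colon\Omega\to\mathbb F$ be a function. For distinct $\mu,\nu\in\{1,2,3\}$, let $e_{\mu\nu}(\phi)\in\mathrm{SL}(3,\mathbb F)^\Omega$ be the elementary matrix with entry $\phi$ in position $(\mu,\nu)$.

The next lemma is an instance of the criterion of Dymara and Januszkiewicz [5], in the form developed by Ershov and Jaikin-Zapirain [6]. We give a proof, because it is essential that the constant does not depend on $\Omega$ or $V$.

**Lemma 3.2.** *Let $\Omega$ be a finite set, and let $V$ be a space of functions $\Omega\to\mathbb F$ that contains the constants and separates points. Let*
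$$X_1=e_{12}(V),\qquad X_2=e_{23}(V),\qquad X_3=e_{31}(V),$$
*and let $B=\mathrm{SL}(3,\mathbb F)^\Omega$. Then, for any vector $\xi$ in a finite-dimensional unitary representation of $B$,*
$$\|Q_B\xi\|^2\le10\left(\|Q_{X_1}\xi\|^2+\|Q_{X_2}\xi\|^2+\|Q_{X_3}\xi\|^2\right).$$

*Proof.* We first show that $X_1$, $X_2$ and $X_3$ generate $B$. Consider the set of functions $\phi$ such that all six matrices $e_{\mu\nu}(\phi)$ lie in the subgroup that they generate. This set is closed under addition. By the relation $[e_{\mu\lambda}(\phi),e_{\lambda\nu}(\psi)]=e_{\mu\nu}(\phi\psi)$, it contains $V$ and is closed under multiplication. Since $V$ separates points and contains the constants, this set consists of all functions on $\Omega$. So the subgroup is $B$.

Write $Q_j$ for $Q_{X_j}$, and let $E_j=1-Q_j$. Consider a non-trivial irreducible representation of $N=\langle X_1,X_2\rangle$. We claim that $\|E_2E_1\|\le1/\sqrt5$ on it.

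Commutators in $N$ are central, and so they act by scalars. Let $\eta$ be a unit vector fixed by $X_1$. For each $y\in X_2$, the vector $y\eta$ is an eigenvector for $X_1$, on which $x$ acts by the scalar $x^{-1}y^{-1}xy$. Let $Y$ be the subgroup of those $y$ for which all of these scalars are $1$. When $y\notin Y$, the vector $y\eta$ is orthogonal to $\eta$. So if $Y\ne X_2$, then
$$\|E_2\eta\|^2=\frac1{|X_2|}\sum_{y\in X_2}\langle y\eta,\eta\rangle\le\frac{|Y|}{|X_2|}\le\frac15.$$
If $Y=X_2$, then $N$ has abelian image and the representation is one-dimensional. It is trivial on $X_1$, and hence non-trivial on $X_2$, so $E_2\eta=0$. This proves the claim.

Any two orthogonal projections satisfy $\|E_1+E_2\|\le1+\|E_2E_1\|$. So $Q_1+Q_2\ge1-1/\sqrt5$ on each non-trivial irreducible representation of $N$. On the trivial representation, $Q_1+Q_2=0$. Hence, in any representation,
$$(Q_1+Q_2)^2\ge(1-1/\sqrt5)(Q_1+Q_2).$$
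The same holds for the other two pairs. Let $\Delta=Q_1+Q_2+Q_3$. Adding the three inequalities gives $\Delta^2+\Delta\ge2(1-1/\sqrt5)\Delta$. So every non-zero eigenvalue of $\Delta$ is at least $1-2/\sqrt5>1/10$. The kernel of $\Delta$ is the space of $B$-fixed vectors, and the lemma follows. $\square$

The last lemma is a simple case of well known results on products of conjugacy classes.

**Lemma 3.3.** *Let $n\ge5$, let $M$ be a positive integer, and let $\iota\in\mathrm{Alt}(n)$ be an involution that moves at least $n/M$ points. Then every element of $\mathrm{Alt}(n)$ is a product of exactly $8M$ conjugates of $\iota$.*

*Proof.* Since $\iota$ commutes with a transposition, its conjugates in $\mathrm{Alt}(n)$ and in $\mathrm{Sym}(n)$ are the same. Suppose that it moves $4m$ points.

An even permutation of order at most two that moves at most $4m$ points is a product of two conjugates of $\iota$. To see this, work on $m$ blocks of four points, using $(12)(34)\cdot(13)(24)=(14)(23)$ on some blocks and $(12)(34)\cdot(12)(34)=1$ on the others. Since $n\le4mM$, any even permutation of order at most two is therefore a product of exactly $2M$ conjugates of $\iota$.

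It remains to write any $g\in\mathrm{Alt}(n)$ as a product of four even permutations of order at most two. In $\mathrm{Sym}(n)$, we have $g=uv$ with $u^2=v^2=1$. If $u$ and $v$ are even, we are done. Otherwise, both are odd. Pick a transposition $\tau$ occurring in $u$ and a transposition $\tau'$ occurring in $v$. Then $g=(u\tau)(\tau\tau')(\tau'v)$. The middle factor is trivial, a double transposition or a 3-cycle. Since $n\ge5$, a 3-cycle is a product of two double transpositions. $\square$

## 4. Fibrewise permutations

In this section, we assume that $f(n)\le(n!)^k$ for all $n$, and that $n_i\ge5^7$ for all $i$.

For $s\ge2$, let $A_s=\mathbb F^s\oplus\mathbb F^s$, with its standard bilinear form $\langle\ ,\ \rangle$. Let $q_s=|A_s|=5^{2s}$. We fix an isomorphism between $A_s$ and the additive group of the field of order $q_s$. For each $i\in I$, let $s(i)\ge2$ be the integer such that
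$$125\,q_{s(i)}\le n_i<3125\,q_{s(i)},$$
and let $I_s=\{i:s(i)=s\}$.

Identify $A_{s(i)}\times\mathbb F^3$ with a subset of $\{1,\dots,n_i\}$. We think of $A_{s(i)}$ as the base and of $\mathbb F^3$ as the fibre. All of the permutations in this section fix the points outside this subset. Let
$$\Omega=\{(i,a):i\in I,\ a\in A_{s(i)}\},\qquad B=\mathrm{SL}(3,\mathbb F)^\Omega.$$
We let the copy of $\mathrm{SL}(3,\mathbb F)$ indexed by $(i,a)$ act on the fibre $\{a\}\times\mathbb F^3$ in the $i^{\rm th}$ factor. It acts by even permutations, because it is generated by elements of order $5$. This makes $B$ a subgroup of $P$. The goal of this section is the following.

**Proposition 4.1.** *The subgroup $B$ is controlled.*

Suppose that we are given an even permutation $g_i$ of $A_{s(i)}$ for each $i$. Then the permutations $g_i\times\mathrm{id}$ define an element $g$ of $P$, which we call a *base permutation*. It satisfies
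$$g^{-1}e_{\mu\nu}(\phi)\,g=e_{\mu\nu}(\phi\circ g),\qquad\text{where }(\phi\circ g)(i,a)=\phi(i,g_i(a)).\tag{$*$}$$

Let $A=\prod_{s\ge2}A_s$. For $b\in A$, let $t_b$ be the base permutation $a\mapsto a+b_{s(i)}$. For $\ell\in A$, let $\lambda_\ell$ be the function $(i,a)\mapsto\langle\ell_{s(i)},a\rangle$ on $\Omega$. Let $V_0$ be the space of functions $\lambda_\ell+\psi$, where $\ell\in A$ and $\psi(i,a)$ depends only on $s(i)$.

**Lemma 4.2.** *The set $\{t_b:b\in A\}$ is controlled, and so is each $e_{\mu\nu}(V_0)$.*

*Proof.* Let $R$ be the free ring on two generators. Map it onto the matrix ring $M_s(\mathbb F)$, by sending the generators to a cyclic permutation matrix and a diagonal matrix unit. The kernels for different $s$ are distinct maximal ideals. So $R$ maps onto every finite product of these matrix rings.

Multiplication by a fixed non-zero vector gives a map $M_s(\mathbb F)\to\mathbb F^s$, and hence a map $R^2\to A_s$. The resulting map $R^2\to A$, which we write as $v\mapsto\bar v$, has dense image. Each $g\in\mathrm{EL}_2(R)$ acts on $A_s$ by a matrix $g_s$, and $\overline{gv}=(g_s\bar v_s)_s$.

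We define two homomorphisms from $\mathrm{EL}_2(R)\ltimes R^2$ to $P$. The first sends $g$ to the base permutation given by the matrices $g_s$, and sends $v$ to $t_{\bar v}$. The second sends $g$ to the base permutation given by the inverse transposes of the matrices $g_s$, and sends $v$ to $e_{\mu\nu}(\lambda_{\bar v})$. The latter is a homomorphism by $(*)$. In both cases, the image is generated by elements of order dividing $5$, and so consists of even permutations.

By Theorem 2.3, the two images of $R^2$ are controlled. So are their closures, which are $\{t_b:b\in A\}$ and $\{e_{\mu\nu}(\lambda_\ell):\ell\in A\}$.

Finally, $t_b^{-1}e_{\mu\nu}(\lambda_\ell)\,t_b\,e_{\mu\nu}(\lambda_\ell)^{-1}=e_{\mu\nu}(\psi)$, where $\psi(i,a)=\langle\ell_{s(i)},b_{s(i)}\rangle$. Every function of $s(i)$ arises in this way. So $e_{\mu\nu}(V_0)$ lies in a finite product of controlled sets. $\square$

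The functions in $V_0$ do not distinguish between different elements of $I_s$. We now introduce generators that do.

Let $\mathcal Y_s$ be the set of permutations of $A_s$ given by Lemma 3.1, and pick $z_s\in\mathcal Y_s$. Writing $q$ for $q_s$, and using $3125q\le q^3$, we have
$$|I_s|\le\sum_{n<3125q}(n!)^k\le(3125q)^{3125qk+1}\le q^{10000kq}.$$
So if $r=40000k$, then $|I_s|\le|\mathcal Y_s|^r$ for every $s$. We may therefore pick an injection
$$I_s\to\mathcal Y_s^{\,r},\qquad i\mapsto(x_{i,1},\dots,x_{i,r}).$$
For $1\le j\le r$, let $x_j$ be the base permutation with co-ordinates $x_{i,j}$. Let $z$ be the base permutation with co-ordinates $z_{s(i)}$. The difference
$$y_{i,j}=x_{i,j}-z_{s(i)}$$
is a polynomial of degree less than $q_{s(i)}/2$. For $b,\ell\in A$, define a function on $\Omega$ by
$$\phi_{j,b,\ell}(i,a)=\left\langle\ell_{s(i)},\ y_{i,j}(a+b_{s(i)})\right\rangle.$$
Let $V_j$ be the span of these functions, as $b$ and $\ell$ vary.

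The next lemma is the key step. Its proof adapts the way in which small-bias sets are obtained from polynomials in [1]. The link between codes and expansion in semi-direct products is due to Alon, Lubotzky and Wigderson [2].

**Lemma 4.3.** *Each $e_{\mu\nu}(V_j)$ is controlled.*

*Proof.* Write $e$ for $e_{\mu\nu}$. By $(*)$,
$$e(\phi_{j,b,\ell})=(x_jt_b)^{-1}e(\lambda_\ell)\,(x_jt_b)\cdot(zt_b)^{-1}e(\lambda_\ell)^{-1}(zt_b).$$
So by Lemmas 4.2 and 2.1, the set $U=\{e(\phi_{j,b,\ell}):b,\ell\in A\}$ is controlled. We will show that $U$ dominates $e(V_j)$.

Consider a representation that factors through $P_J$, and let $\Omega_J$ be the finite set of pairs $(i,a)\in\Omega$ with $i\in J$. Decompose the representation into eigenspaces for the abelian group $e(\mathbb F^\Omega)$. Each character that occurs has the form
$$\chi(e(\phi))=\zeta^{\sum m(i,a)\phi(i,a)}.$$
Here, $\zeta$ is a fixed primitive fifth root of unity, $m$ is a function $\Omega_J\to\mathbb F$, and the sum is over $\Omega_J$. Thus,
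$$\chi(e(\phi_{j,b,\ell}))=\zeta^{\sum_s\langle\ell_s,Y_s(b_s)\rangle},\qquad\text{where }Y_s(w)=\sum_{i\in J\cap I_s}\ \sum_{a\in A_s}m(i,a)\,y_{i,j}(a+w).$$
Only finitely many $s$ are involved. Each $Y_s$ is a polynomial in $w$ of degree less than $q_s/2$, however many terms there are in the sum.

Suppose that $\chi$ is non-trivial on $e(V_j)$. Then some $Y_s$ is non-zero, and so it vanishes on less than half of $A_s$. Choose the relevant co-ordinates of $b$ and $\ell$ independently and uniformly at random. For fixed $b$, the average of $\chi(e(\phi_{j,b,\ell}))$ over $\ell$ is $1$ if every $Y_s(b_s)$ is zero, and is $0$ otherwise. So the average over both $b$ and $\ell$ lies in $[0,1/2]$. Hence, the average of $|\chi(e(\phi_{j,b,\ell}))-1|^2$ is at least $1$.

Summing over the eigenspaces, we find that for any vector $\xi$, the average of $\|e(\phi_{j,b,\ell})\xi-\xi\|^2$ is at least $\|Q_{e(V_j)}\xi\|^2$. Therefore, $\delta_{e(V_j)}(\xi)\le2\,\delta_U(\xi)$. $\square$

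*Proof of Proposition 4.1.* Let $V=V_0+V_1+\dots+V_r$. By Lemmas 4.2 and 4.3, each $e_{\mu\nu}(V)$ is a product of $r+1$ controlled sets, and so is controlled.

The space $V$ contains the constants. We claim that it separates any two distinct points $(i,a)$ and $(i',a')$ of $\Omega$. If $s(i)\ne s(i')$, or if $s(i)=s(i')$ and $a\ne a'$, then they are separated by $V_0$. In the remaining case, $i$ and $i'$ are distinct elements of the same $I_s$, and $a=a'$. Then $y_{i,j}$ and $y_{i',j}$ are distinct functions for some $j$. Choose $b$ so that they differ at $a+b_s$, and choose $\ell$ so that $\ell_s$ detects the difference. Then $\phi_{j,b,\ell}$ separates the two points.

For a representation that factors through $P_J$, we may therefore apply Lemma 3.2 to $\Omega_J$ and the restriction of $V$. The constant there does not depend on $J$. So by Lemma 2.1(ii), the controlled set $e_{12}(V)\cup e_{23}(V)\cup e_{31}(V)$ dominates $B$. $\square$

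## 5. Proof of the main theorem

The advantage of $B$ is that it is a full product, with one factor $B_i$ inside each $\mathrm{Alt}(n_i)$. This allows us to apply Theorem 2.4 to one factor at a time.

**Proposition 5.1.** *If $f(n)\le(n!)^k$ for all $n$, then $P$ is controlled.*

*Proof.* The factors with $n_i<5^7$ form a finite group, which is controlled. So we may assume that there are none, and use the notation of Section 4.

Let $\iota_i\in B_i$ act as $\mathrm{diag}(-1,-1,1)$ on every fibre. This involution moves $120\,q_{s(i)}\ge n_i/27$ points. By Lemma 3.3, each of the elements $\sigma_{n_i,1},\dots,\sigma_{n_i,L}$ in Theorem 2.4 is a product of $K=216$ conjugates of $\iota_i$. Assemble the conjugating elements, over all $i$, into elements $g_1,\dots,g_{KL}$ of $P$. Let $C_u=g_uBg_u^{-1}$. By Proposition 4.1, the union of the subgroups $C_u$ is controlled.

Since $B=\prod_iB_i$, each $C_u$ contains its own projection to the factor $\mathrm{Alt}(n_i)$. So the element of $P$ that equals $\sigma_{n_i,l}$ in the $i^{\rm th}$ co-ordinate, and is trivial in all the others, is a product of $K$ elements of $\bigcup_uC_u$.

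Consider a non-trivial irreducible representation of $P$. It is non-trivial on some factor $\mathrm{Alt}(n_i)$. This factor is normal, and so it fixes no non-zero vector. By Theorem 2.4 and Lemma 2.1(ii), every vector $\xi$ satisfies $\kappa\|\xi\|\le2K\max_u\|Q_{C_u}\xi\|$.

An arbitrary representation is an orthogonal sum of irreducible ones. So we always have
$$\|Q_P\xi\|^2\le(2K/\kappa)^2\sum_{u=1}^{KL}\|Q_{C_u}\xi\|^2.$$
Thus, $\bigcup_uC_u$ dominates $P$. $\square$

A finite set that dominates $P$ generates a dense subgroup. But this subgroup may have finite quotients that do not come from $P$, and we have no information about their Cheeger constants. We will remove these quotients by adding generators. Let
$$D=\bigoplus_{i\in I}\mathrm{Alt}(n_i)$$
be the subgroup of elements with finitely many non-trivial co-ordinates. The following criterion goes back to the 'frame subgroups' of Kassabov and Nikolov [10].

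**Lemma 5.2.** *Suppose that $D\le G\le P$, and that $G/D$ has no non-trivial finite quotient. Then every finite index subgroup of $G$ contains the kernel of $G\to P_J$ for some finite $J$.*

*Proof.* It suffices to consider a finite index normal subgroup $N$. It contains every simple factor whose order exceeds $[G:N]$. So it contains all the factors outside some finite set $J$. Let $G^J$ be the kernel of $G\to P_J$. Since $G$ contains $D$, we have $G=P_J\times G^J$. Now, $N$ contains $D\cap G^J$, and $G^J/(D\cap G^J)\cong G/D$. Hence, $N$ contains $G^J$. $\square$

Let $c\in P$ be the element with every co-ordinate equal to the 3-cycle $(1\ 2\ 3)$.

**Proposition 5.3.** *Suppose that $P$ is infinite. Then any finitely generated dense subgroup $H$ of $P$ lies in a finitely generated subgroup $G_1$ such that $G_1$ contains $c$ and $D$, and $G_1/D$ has no non-trivial finite quotient.*

*Proof.* We first arrange that $H$ contains $D$, using a device of B. H. Neumann [16]. Let $m_i$ be the largest odd integer that is at most $n_i$, and let $t\in P$ have co-ordinates $(1\ 2\ \cdots\ m_i)$. Add $c$ and $t$ to the generators of $H$.

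For $j\ge3$, the commutator $[c,t^jct^{-j}]$ is trivial in every co-ordinate with $m_i\ge j+3$. So it lies in $D$. For $j=m_i-2$, it is non-trivial in the $i^{\rm th}$ co-ordinate, because the supports of the two 3-cycles then share exactly one point. Since $H$ is dense, an element of $D$ has the same conjugates under $H$ as under $P$. These conjugates generate the product of the factors in which the element is non-trivial. Hence, $H$ contains every factor, and so contains $D$.

Next, let $S$ be the commutator subgroup of the topological full group of an infinite minimal subshift. Matui [15] proved that $S$ is finitely generated and simple. It contains every finite alternating group, and so it is infinite and has an involution. Grigorchuk and Medynets [7] proved that $S$ is locally embeddable into finite groups. This means the following. Write $S$ as a quotient of a finitely generated free group $F$. Then, for each $\rho$, there is a finite quotient $S_\rho$ of $F$ such that a word of length at most $\rho$ is trivial in $S_\rho$ if and only if it is trivial in $S$.

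Let $w\in F$ represent an involution of $S$. For all but finitely many $i$, we may choose $\rho(i)\ge2|w|$ so that $2|S_{\rho(i)}|\le n_i$, and so that $\rho(i)\to\infty$ as $n_i\to\infty$. Let $F$ act on $\{1,\dots,n_i\}$ by the largest possible even number of copies of the regular action of $S_{\rho(i)}$, fixing the remaining points. It acts by even permutations, and $w$ acts as an involution that moves at least $n_i/2$ points. For the finitely many other $i$, let $F$ act trivially. This defines a homomorphism $F\to P$, with image $\Phi$, say.

Any word that is trivial in $S$ is sent into $D$. So $\Phi D/D$ is a quotient of $S$, and hence it has no non-trivial finite quotient.

By Lemma 3.3, every element of $P$ is, modulo $D$, a product of $16$ conjugates of the image of $w$. Apply this to each generator of $H$. We obtain finitely many conjugates $\Phi_1,\dots,\Phi_m$ of $\Phi$ in $P$ such that
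$$H\le\langle\Phi_1,\dots,\Phi_m\rangle D.$$
Let $G_1=\langle H,\Phi_1,\dots,\Phi_m\rangle$. This is finitely generated, and it contains $c$ and $D$. The quotient $G_1/D$ is generated by the subgroups $\Phi_uD/D$, and each of these has trivial image in any finite group. $\square$

*Proof of Theorem 1.1.* (iii) $\Rightarrow$ (ii): A group is dense in its profinite completion.

(ii) $\Rightarrow$ (i): Suppose that $P$ has $k$ topological generators. The $f(n)$ projections $P\to\mathrm{Alt}(n)$ are distinct, and each is determined by the images of these generators. So $f(n)\le(n!)^k$.

(i) $\Rightarrow$ (iii): We may assume that $P$ is infinite. By Proposition 5.1, some finite set $T$ dominates $P$. By Lemma 2.2, $\langle T\rangle$ is dense. Let $G_1$ be the group obtained by applying Proposition 5.3 to $\langle T\rangle$. By Lemmas 5.2 and 2.2, it is residually finite, has profinite completion $P$ and has Property $(\tau)$. $\square$

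## 6. Finitely presented covers

In this section, we add two more generators to $G_1$. They do not change its finite quotients. However, in a large coset graph, they provide edges that cannot be bypassed by short paths. Such edges carry two disjoint cocycles whose union is non-separating, and this is a standard source of free quotients; see Theorem 3.1 of [11]. We will write down the resulting homomorphism directly.

*Proof of Theorem 1.4.* Let $G_1$ be the group in the proof of Theorem 1.1, and let $\Sigma_1$ be a finite generating set that contains $c$. Let $\Gamma_i$ be the graph of the action of $\Sigma_1$ on $\{1,\dots,n_i\}$. These graphs are connected and have bounded valence. So we may pick vertices $u_i,v_i\ge4$ such that the three distances in $\Gamma_i$ between $1$, $u_i$ and $v_i$ tend to infinity as $n_i\to\infty$.

Let $\beta$ and $\gamma$ be the elements of $P$ with co-ordinates $(1\ 2\ u_i)$ and $(1\ 2\ v_i)$. Let $G$ be the group generated by $\Sigma=\Sigma_1\cup\{\beta,\gamma\}$.

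In any finite quotient of $G/D$, the subgroup $G_1$ has trivial image, and hence so does $c$. The group $\langle c,\beta\rangle$ is isomorphic to $\mathrm{Alt}(4)$, and is normally generated by $c$. So $\beta$ has trivial image, and similarly so does $\gamma$. Thus, $G/D$ has no non-trivial finite quotient. By Lemmas 5.2 and 2.2, $G$ satisfies (iii) of Theorem 1.1.

For a positive integer $\rho$, let $G(\rho)$ be the group with generating set $\Sigma$ whose relators are the words of length at most $\rho$ that are trivial in $G$. We claim that $G(\rho)$ is large.

Pick $i$ so that the above three distances exceed $2\rho+3$. The action of $G(\rho)$ on $\{1,\dots,n_i\}$ determines a connected finite-sheeted cover $\tilde K$ of its presentation complex. The 1-skeleton of $\tilde K$ is obtained from $\Gamma_i$ by adding the edges for $\beta$ and $\gamma$. Each 2-cell is attached along a closed path of length at most $\rho$.

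Label the oriented edges by elements of the free group on $p$ and $q$, as follows. The $\beta$-edges $2\to u_i$ and $u_i\to1$ have labels $p$ and $p^{-1}$. The $\gamma$-edges $2\to v_i$ and $v_i\to1$ have labels $q$ and $q^{-1}$. We call these four edges *special*. Every other edge has the trivial label. Note that the endpoints of a non-special edge are equal or adjacent in $\Gamma_i$.

Consider the balls in $\Gamma_i$ of radius $\rho+1$ about $1$, $u_i$ and $v_i$. They are disjoint, and no non-special edge joins two of them. Define a function $h$ on their union, equal to $1$, $p$ and $q$ on the three balls respectively. Then any edge from $a$ to $a'$ with both endpoints in this union has label $h(a)^{-1}h(a')$.

A closed path of length at most $\rho$ either uses no special edge, or stays within the union of the balls. In both cases, the product of its labels is trivial. The labels therefore define a homomorphism from $\pi_1(\tilde K)$ to the free group. It is surjective, because $\Gamma_i$ is connected and so each special edge lies on a loop that contains no other special edge. This proves the claim.

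Finally, let $\tilde G$ be a finitely presented group that maps onto $G$. Since $G$ is the direct limit of the groups $G(\rho)$, this map lifts to $G(\rho)$ when $\rho$ is large. Each element of $\Sigma$ is equal in $G$ to the image of an element of $\tilde G$. After increasing $\rho$, these finitely many equalities hold in $G(\rho)$, and so the lift is surjective. Hence, $\tilde G$ is large. In particular, one of its finite index subgroups maps onto $\mathbb Z$, and so it does not have Property $(\tau)$. $\square$
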